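\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\one}{\mathbf 1}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\ad}{ad}

\title{Multiplicative Differential Operators}
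\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pugliese, Sparano and Vitagliano identified fiber-wise linear differential operators on a vector bundle with polynomial derivations of a line bundle over its dual. We extend their theorem from vector bundles to Lie groupoids. On a source-simply connected groupoid, multiplicative differential operators are equivalent to derivations of the universal enveloping algebra of the Lie algebroid. On an arbitrary Lie groupoid, every multiplicative symmetric multivector is the symbol of a multiplicative differential operator. Both facts rest on a Poincar\'e--Birkhoff--Witt theorem for the polydifferential Hochschild complex of the convolution algebra. We also determine the linearizations of multiplicative operators around the units.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A geometric structure on a Lie groupoid $G\rightrightarrows M$ is called \emph{multiplicative} when it is compatible with the product of arrows. If $G$ is source-simply connected, one expects to recover such a structure from data on the Lie algebroid $A$. This is known for functions \cite{WX}, for vector fields \cite{MX} and for all tensors \cite{BD}. The simplest groupoids are vector bundles $E\to M$ with fiber-wise addition, and in this case Pugliese, Sparano and Vitagliano \cite{PSV} went beyond tensors. They defined \emph{fiber-wise linear} (FWL) differential operators (DOs) on $E$ and showed that these form the stabilizer of the algebra of \emph{core} DOs, which is generated by functions on $M$ and vertical lifts of sections. Their main theorem identifies this stabilizer with the polynomial derivations of the line bundle $E^*\times_M\wedge^{\mathrm{top}}E\to E^*$. They proposed it as the starting point for a theory of multiplicative DOs on Lie groupoids and infinitesimally multiplicative (IM) DOs on Lie algebroids.

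Here we develop such a theory. The core DOs on $G$ are the right invariant ones, and they form the universal enveloping algebra $U(A)$. We fix a Haar system and call a scalar DO on $G$ \emph{multiplicative} if it is a derivation of the convolution product. We call a FWL DO on $A$ \emph{IM} if the vector field on $A^*$ attached to it in \cite{PSV} preserves the linear Poisson structure. Our main result is the following (see Theorems \ref{th:symbol}, \ref{th:lie}, \ref{th:stab}, \ref{th:lin} and \ref{th:nonH}).

\begin{theorem}\label{th:main}
Let $G\rightrightarrows M$ be a Lie groupoid, not necessarily Hausdorff.
\begin{enumerate}
\item The symbols of multiplicative DOs of order $q$ are exactly the multiplicative symmetric $q$-multivectors.
\end{enumerate}
If $G$ is source-simply connected, then moreover:
\begin{enumerate}\setcounter{enumi}{1}
\item multiplicative DOs form a Lie algebra canonically isomorphic to that of all derivations of $U(A)$;
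\item the stabilizer of $U(A)$ among scalar DOs on $G$ is canonically isomorphic to the Lie algebra of derivations of the $U(A)$-module $U(A)\otimes_{C^\infty(M)}\Gamma(|{\wedge^{\mathrm{top}}A}|)$;
\item linearization around $M$ identifies the associated graded of this stabilizer, for a natural filtration, with the IM DOs on $A$.
\end{enumerate}
\end{theorem}

For $G=E$, part (3) is the main theorem of \cite{PSV} (Example \ref{ex:vb}). In that case scalar multiplication grades all the spaces involved, and (1) can be read off in coordinates. A general groupoid has no such grading. If one tries to correct the lower order terms of an operator with multiplicative symbol, one meets an obstruction in the second cohomology of the cotangent groupoid at each order. We prove that all these obstructions vanish, and that the same happens in every cohomological degree.

\begin{theorem}\label{th:main2}
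Let $G$ be a Hausdorff Lie groupoid. The complex of polydifferential Hochschild cochains of its convolution algebra is isomorphic, as a filtered complex, to the complex of fiber-wise polynomial cochains of the cotangent groupoid $T^*G\rightrightarrows A^*$.
\end{theorem}

In contrast with the case of vector bundles, the resulting linear isomorphism between multiplicative multivectors and multiplicative DOs cannot in general be chosen to preserve brackets (Example \ref{ex:nogo}).

Several earlier results are close to ours. The theorem of \cite{PSV} can be seen as the first order part of the fiber-wise Fourier transform of polynomial DOs \cite{Br,GR,Sh}, a construction specific to vector bundles. Kosmeijer and Posthuma \cite{KP1,K} mapped the deformation complex of $G$ to the Hochschild complex of the convolution algebra, so that multiplicative vector fields act by derivations. This is essentially the first order part of Theorems \ref{th:main}(1) and \ref{th:main2}, and it motivates our definition. They also expressed the Hochschild cohomology of $U(A)$ as Poisson cohomology \cite{KP2}, which is the infinitesimal counterpart of Theorem \ref{th:main2}. In algebraic geometry the analogue is the description of formal loop spaces of stacks by Ben-Zvi and Nadler \cite{BN}. The idea of treating the Hochschild--Kostant--Rosenberg theorem as a Poincar\'e--Birkhoff--Witt (PBW) theorem appears in the work of Markarian \cite{Ma}. Our proofs do not rely on these results. As far as we know, the groupoid statements above are new for operators of order at least two.

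In Section \ref{sec:multi} we collect the facts we need on multiplicative symmetric multivectors. Section \ref{sec:cochains} introduces polydifferential cochains and their symbols, and Section \ref{sec:pbw} proves Theorem \ref{th:main2}. Section \ref{sec:mult} contains parts (1)--(3) of Theorem \ref{th:main}, and Section \ref{sec:lin} contains part (4). Groupoids are Hausdorff until Section \ref{sec:nonH}, where this assumption is removed from Theorem \ref{th:main}. All manifolds are second countable.

\section{Multiplicative Symmetric Multivectors}\label{sec:multi}

This section recalls known material and fixes notation; see \cite{M,NWX,WX}.

Let $G\rightrightarrows M$ have source $s$, target $t$, multiplication $m$, inversion $\inv$ and Lie algebroid $A=\ker ds|_M$. Write $DO_q(G)$ for the scalar DOs of order at most $q$, and $DO(G)$ for their union. We regard symmetric $q$-multivectors as homogeneous polynomial functions of degree $q$ on $T^*G$. The symbol of $\Delta\in DO_q(G)$ is given by $\sigma(\Delta)(df)=\frac1{q!}[\cdots[\Delta,f],\cdots,f]$, and $\{\sigma(\Delta),\sigma(\Delta')\}=\sigma([\Delta,\Delta'])$.

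We identify $U=U(A)$ with the algebra of \emph{core DOs}, generated by $t^*C^\infty(M)$ and the right invariant vector fields $\vec\alpha$, $\alpha\in\Gamma(A)$. It is filtered by $U_q=U\cap DO_q(G)$, and its associated graded is the Poisson algebra $C^\infty_\poly(A^*)$ of fiber-wise polynomial functions. The class of $u\in U_q$ is denoted $\bar u$.

The cotangent groupoid $T^*G\rightrightarrows A^*$ has structure maps
\begin{equation}\label{eq:cot}
\begin{gathered}
\tilde t(\xi)(\alpha)=\xi(\vec\alpha),\qquad \xi^{-1}=-\xi\circ d\,\inv,\qquad \tilde s(\xi)=\tilde t(\xi^{-1}),\\
(\xi_1\xi_2)\big(dm(v_1,v_2)\big)=\xi_1(v_1)+\xi_2(v_2).
\end{gathered}
\end{equation}
Its units form the conormal bundle of $M$, and $\sigma(u)=\tilde t^*\bar u$. Composable $k$-tuples form a vector bundle $(T^*G)^{(k)}\to G^{(k)}$. We denote by $C^k_q(T^*G)$ the homogeneous polynomial functions of degree $q$ on it. For each $q$ they form a complex, whose differential is the alternating sum of the pull-backs along the face maps $d_l$. Its $1$-cocycles, i.e.\ the functions with $P(\xi_1\xi_2)=P(\xi_1)+P(\xi_2)$, are the \emph{multiplicative symmetric $q$-multivectors}. We denote them by $\mathfrak X^q_{\mathrm{sym},\mult}(G)$.

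\begin{lemma}\label{lem:classical}
Every $P\in\mathfrak X^q_{\mathrm{sym},\mult}(G)$ determines a polynomial Poisson vector field $X_P$ of degree $q-1$ on $A^*$ by $\{P,\tilde t^*F\}=\tilde t^*X_P(F)$. Moreover:
\begin{enumerate}
\item If $G$ is source-connected, then $P\mapsto X_P$ is injective. In this case a symmetric multivector $P$ is multiplicative as soon as $P|_{A^*}=0$ and $\{P,-\}$ preserves $\tilde t^*C^\infty_\poly(A^*)$.
\item If $G$ is source-simply connected, every polynomial Poisson vector field of degree $q-1$ is of the form $X_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The groupoid $T^*G$ is symplectic. The Hamiltonian vector fields of the functions $\tilde t^*F$ are right invariant and span $\ker d\tilde s$. The $1$-cocycles of its Lie algebroid $T^*A^*$ are the Poisson vector fields, and $X_P$ is, up to sign, the derivative of the morphism $P:T^*G\to\mathbb R$. The $\tilde s$-fibers are affine bundles over the $s$-fibers, so Lie's theorems give injectivity and surjectivity for smooth cocycles. If $X_P$ has degree $q-1$ and $h_\tau$ is multiplication by $\tau\neq0$, then $h_\tau^*P$ and $\tau^qP$ have the same derivative. Hence they agree, and $P$ is polynomial of degree $q$.

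For the last claim in (1), fix $\xi_2$. The function $\xi_1\mapsto P(\xi_1\xi_2)-P(\xi_1)$ on an $\tilde s$-fiber is killed by the above Hamiltonian vector fields. So it is equal to its value $P(\xi_2)$ at the unit.
\end{proof}

\section{Polydifferential Cochains and Their Symbols}\label{sec:cochains}

The usual proof of the PBW theorem multiplies first order operators and symmetrizes. This cannot be done directly on $G$, because functions on $M$ do not commute with the operators involved. We therefore let the convolution algebra act on the fibers of a principal bundle. Functions on the base are then central.

Fix a positive density $\lambda$ on the vector bundle $A$. Let $Q\to S$ be a left principal $G$-bundle with moment map $\mu:Q\to M$. For $y,y'$ in the same fiber $Q_z$, let $y/y'$ be the arrow taking $y'$ to $y$. Each $Q_z$ is identified with an $s$-fiber up to a right translation. Therefore $T_yQ_z=A_{\mu(y)}$, the density $\lambda$ induces a density $dy$ on $Q_z$, and $U$ acts on $C^\infty(Q_z)$. For $a\in\cA:=C_c^\infty(G)$ and $\psi\in C_c^\infty(Q_z)$ put
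\[
(a*\psi)(y)=\int_{Q_z}a(y/y')\,\psi(y')\,dy'.
\]
For the bundle $s:G\to M$ this defines the convolution product of $\cA$. In general $(a*b)*\psi=a*(b*\psi)$, and $u(a*\psi)=(ua)*\psi$ for $u\in U$. The transpose of $a*-$ with respect to $dy$ is $a^\vee*-$, where $a^\vee=a\circ\inv$.

Let $Q^{[k]}$ be the manifold of tuples $y=(y_0,\dots,y_k)$ of points in a common fiber, and put $g_l=y_{l-1}/y_l$. An \emph{integrand of order at most $q$} is a finite sum $I$ of expressions
\begin{equation}\label{eq:integrand}
c(y)\,(D_1a_1)(g_1)\cdots(D_ka_k)(g_k)\,(u\psi)(y_k),
\end{equation}
where $c\in C^\infty(Q^{[k]})$ and the orders of $D_l\in DO(G)$ and $u\in U$ add up to at most $q$. In other words, $I$ is a DO along the map $j(y)=(g_1,\dots,g_k,y_k)$, tangent to the fibers over $S$. As such it has a principal symbol in $\Gamma(S^qN)$, where
\[
N_y=T_{g_1}G\oplus\cdots\oplus T_{g_k}G\oplus T_{y_k}Q_z.
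\]
An integrand defines a \emph{cochain} $\Phi$, namely a family of multilinear maps $\cA^k\to\operatorname{End}C_c^\infty(Q_z)$, $z\in S$, by
\[
\big(\Phi(a_1,\dots,a_k)\psi\big)(y_0)=\int_{Q_z^k}I\;dy_1\cdots dy_k.
\]
We denote by $\cU^k_q(Q)$ the $C^\infty(S)$-module of these cochains, with $\cU^k_{-1}(Q)=0$.

Let $V(Q)$ be the pull-back of $T^*G$ to the groupoid $Q^{[1]}\rightrightarrows Q$. Its objects form the bundle $\mu^*A^*$. Its composable $k$-tuples form a vector bundle $V^{(k)}\to Q^{[k]}$, whose fiber consists of composable $(\xi_1,\dots,\xi_k)$ with $\xi_l\in T^*_{g_l}G$. We write $\eta_0,\dots,\eta_k$ for their vertices, so that $\eta_{l-1}=\tilde t(\xi_l)$ and $\eta_l=\tilde s(\xi_l)$. Let $\cS^k_q(Q)$ be the homogeneous polynomial functions of degree $q$ on $V^{(k)}$.

Varying $y_1,\dots,y_k$ and applying $dj$ gives a subbundle $N_0\subset N$. By \eqref{eq:cot}, the pull-back of a covector $\xi$ along $(y,y')\mapsto y/y'$ is $(\tilde t\xi,-\tilde s\xi)$. Hence $(\xi_1,\dots,\xi_k)\mapsto(\xi_1,\dots,\xi_k,\eta_k)$ identifies $V^{(k)}$ with the annihilator of $N_0$. We define $\sigma(\Phi)$ to be the restriction to $V^{(k)}$ of the principal symbol of $I$. Thus a term \eqref{eq:integrand} of order $q$ contributes $c\,\sigma(D_1)(\xi_1)\cdots\sigma(D_k)(\xi_k)\,\bar u(\eta_k)$.

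\begin{lemma}\label{lem:symbol}
The symbol $\sigma(\Phi)$ is well defined, and
\[
0\longrightarrow\cU^k_{q-1}(Q)\longrightarrow\cU^k_q(Q)\overset{\sigma}{\longrightarrow}\cS^k_q(Q)\longrightarrow0
\]
is a split exact sequence of $C^\infty(S)$-modules.
\end{lemma}

\begin{proof}
Fix $y_0\in Q_z$. The map $j(y_0,-)$ embeds $Q_z^k$ as a closed submanifold $Z\subset G^k\times Q_z$ with conormal bundle $V^{(k)}$. Since products of test functions span a dense subspace, $\Phi$ determines the distribution $T(\chi)=\int I(\chi)$ on $G^k\times Q_z$. If $F$ vanishes on $Z$, then $T(F^q\chi)=q!\int_Z\sigma(\Phi)(dF)\,\chi$. So $\sigma(\Phi)$ does not depend on the choice of $I$, and it vanishes for $\Phi\in\cU^k_{q-1}(Q)$.

Suppose that $\sigma(\Phi)=0$. Then the principal symbol of $I$ lies in the ideal generated by $\Gamma(N_0)$. Up to an integrand of order $q-1$, we thus have $I=\sum w_\nu(I_\nu)$, where the $w_\nu$ are vector fields in the directions $y_1,\dots,y_k$ and the $I_\nu$ have order at most $q-1$. Integration by parts replaces $w_\nu(I_\nu)$ by $-(\operatorname{div}w_\nu)I_\nu$. Hence $\Phi\in\cU^k_{q-1}(Q)$.

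Finally, choose finitely many integrands $I_\nu$ whose restricted symbols $\phi_\nu$ generate the projective $C^\infty(Q^{[k]})$-module $\cS^k_q(Q)$, and linear forms $c_\nu$ on this module with $\phi=\sum c_\nu(\phi)\phi_\nu$. Sending $\phi$ to the cochain of $\sum c_\nu(\phi)I_\nu$ splits $\sigma$.
\end{proof}

Cochains have the usual cup product
\[
(\Phi\smile\Phi')(a_1,\dots,a_{k+k'})=\Phi(a_1,\dots,a_k)\circ\Phi'(a_{k+1},\dots,a_{k+k'}).
\]
Let $\iota\in\cU^1_0(Q)$ be the cochain $a\mapsto a*-$. The Hochschild differential is $d=\sum_{l=0}^{k+1}(-1)^ld^l$, where $d^0\Phi=\iota\smile\Phi$, $d^{k+1}\Phi=\Phi\smile\iota$, and otherwise $d^l\Phi=\Phi(\dots,a_l*a_{l+1},\dots)$. It is a graded derivation of $\smile$. With $\epsilon_k=(-1)^{k(k+1)/2}$, we also put
\[
\Phi^\dagger(a_1,\dots,a_k)=\epsilon_k\,\Phi(a_k^\vee,\dots,a_1^\vee)^{\mathsf T},\qquad
(\varrho\phi)(\xi_1,\dots,\xi_k)=\epsilon_k\,\phi(\xi_k^{-1},\dots,\xi_1^{-1}),
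\]
where ${\mathsf T}$ denotes the transpose and $\varrho$ is the identity for $k=0$. Reversal exchanges the $l$-th and $(k+1-l)$-th cofaces, and $\epsilon_{k+1}=(-1)^{k+1}\epsilon_k$. So $\dagger$ and $\varrho$ are involutions commuting with the differentials.

\begin{lemma}\label{lem:calculus}
Let $\Phi\in\cU^k_q(Q)$ and $\Phi'\in\cU^{k'}_{q'}(Q)$. Then $\Phi\smile\Phi'$, $d^l\Phi$ and $\Phi^\dagger$ are cochains of orders at most $q+q'$, $q$ and $q$, and
\[
\sigma(\Phi\smile\Phi')=\sigma(\Phi)\smile\sigma(\Phi'),\qquad
\sigma(d^l\Phi)=d_l^*\sigma(\Phi),\qquad
\sigma(\Phi^\dagger)=(-1)^q\varrho\,\sigma(\Phi),
\]
where $(\phi\smile\phi')(\xi_1,\dots,\xi_{k+k'})=\phi(\xi_1,\dots,\xi_k)\,\phi'(\xi_{k+1},\dots,\xi_{k+k'})$.
\end{lemma}

\begin{proof}
In the cup product, the operator $u$ of \eqref{eq:integrand} differentiates the integral defining $\Phi'$ in its free variable. Up to lower order terms it replaces $D_1'$ by $uD_1'$, or $u'$ by $uu'$ if $k'=0$. This multiplies the symbol by $\bar u(\eta_k)$ and proves the first formula. As $\sigma(\iota)=1$, it also settles the two outer cofaces.

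For the inner cofaces, write $a*b=m_!(a\boxtimes b|_{G^{(2)}})$, where $m_!$ is integration along the fibers of the submersion $m$. If $X$ is a vector field on $G$ and $\tilde X$ is a lift along $m$, then $X\circ m_!=m_!\circ(\tilde X+\kappa)$ for a function $\kappa$. By \eqref{eq:cot}, a composable pair $(\xi_1,\xi_2)$ takes the value $(\xi_1\xi_2)(X)$ on $\tilde X$. Iterating, $D_l(a*b)$ is the fiber integral of an integrand of the same order as $D_l$, with symbol $\sigma(D_l)(\xi_1\xi_2)$ on composable pairs. This proves the second formula.

For $k=0$ the third formula is the usual one for a transpose. If $k\ge1$, integrands with $u=1$ already produce all symbols. By Lemma \ref{lem:symbol} and induction on $q$ they produce all of $\cU^k_q(Q)$. On such an integrand, $\epsilon_k\dagger$ reverses the order of $y_0,\dots,y_k$ and replaces $D_l$ by $\inv_*D_{k+1-l}$. The symbol of the latter at $\xi$ is $\sigma(D_{k+1-l})(-\xi^{-1})$.
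\end{proof}

A morphism of principal bundles is an isomorphism on each fiber. So cochains can be pulled back, and all the above constructions commute with pull-backs. We apply this to the nerve of $G$.

For a nonempty finite set $J$, let $G\langle J\rangle$ be the manifold of families of arrows $(g_{ij})_{i,j\in J}$ with $g_{ij}g_{jl}=g_{il}$. It depends contravariantly on $J$. With $[p]=\{0,\dots,p\}$, the projections
\[
Q_p:=G\langle[0]\sqcup[p]\rangle\longrightarrow S_p:=G\langle[p]\rangle=G^{(p)}
\]
form a simplicial principal bundle, with $Q_p^{[k]}=G\langle[k]\sqcup[p]\rangle$. Each $Q_p$ has a section, obtained by repeating the vertex $0\in[p]$, and $Q_0$ is $s:G\to M$. We get first quadrant double complexes $\cU_q(Q_\bullet)$ and $\cS_q(Q_\bullet)$.

\begin{definition}
The \emph{polydifferential Hochschild complex} is $\cD(G)=\bigcup_q\cD_q(G)$, where $\cD_q(G)$ is the kernel of the simplicial differential $\cU_q(Q_0)\to\cU_q(Q_1)$. It consists of the cochains on the $s$-fibers that are invariant under right translations.
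\end{definition}

\begin{lemma}\label{lem:descent}
The symbol gives an exact sequence of complexes
\begin{equation}\label{eq:ses}
0\longrightarrow\cD_{q-1}(G)\longrightarrow\cD_q(G)\overset{\sigma}{\longrightarrow}C_q(T^*G)\longrightarrow0.
\end{equation}
The natural maps $\cD_q(G)\to\Tot\cU_q(Q_\bullet)$ and $C_q(T^*G)\to\Tot\cS_q(Q_\bullet)$ are quasi-isomorphisms.
\end{lemma}

\begin{proof}
The space $\cS^k_q(Q_p)$ consists of sections over $G\langle[k]\sqcup[p]\rangle$ of a bundle pulled back from $G\langle[k]\rangle$. For $[-1]=\emptyset$ the same description gives $C^k_q(T^*G)$. The sequence
\[
0\to C^k_q(T^*G)\to\cS^k_q(Q_0)\to\cS^k_q(Q_1)\to\cdots
\]
is exact. Indeed, a contracting homotopy is induced by the map $[k]\sqcup[p]\to[k]\sqcup[p-1]$ that fixes $[k]$, sends $0\in[p]$ to $k\in[k]$, and sends every other $l\in[p]$ to $l-1$. Now use Lemma \ref{lem:symbol}, the long exact sequence and induction on $q$. We find that $\cU^k_q(Q_\bullet)$ has cohomology only for $p=0$, and that \eqref{eq:ses} is exact. The last claim follows since the augmented rows of both double complexes are exact.
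\end{proof}

The complex $\cD(G)$ has a concrete description. Core DOs are invariant $0$-cochains. For $k\ge1$, consider the finite sums of maps $\cA^k\to\cA$ of the form
\[
(a_1,\dots,a_k)\longmapsto m_!\big(c\cdot(D_1a_1\boxtimes\cdots\boxtimes D_ka_k)|_{G^{(k)}}\big),\qquad c\in C^\infty(G^{(k)}),
\]
where $m:G^{(k)}\to G$ is the product. Composed with the faithful action of $\cA$ on the $s$-fibers, they give invariant cochains. These cochains realize all symbols, so by \eqref{eq:ses} and induction they exhaust $\cD(G)$. In particular $\cD_q^0(G)=U_q$ and $\cD^1_q(G)=DO_q(G)$, with the usual symbols.

\section{A Poincar\'e--Birkhoff--Witt Theorem for Lie Groupoids}\label{sec:pbw}

We prove that \eqref{eq:ses} splits. In this section, for a principal bundle $Q\to S$, tensor products are algebraic ones over $C^\infty(S)$ and homotopies are $C^\infty(S)$-linear. So a tensor power of a homotopy equivalence is a homotopy equivalence.

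We first lift symbols of degree one. The skew-adjoint cochains
\[
\cL(Q)=\{\Phi\in\cU_1(Q):\Phi^\dagger=-\Phi\}
\]
form a complex of $C^\infty(S)$-modules, natural in $Q$.

\begin{lemma}\label{lem:skew}
The symbol $\cL(Q)\to\cS_1(Q)$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
A simplex in the nerve of a groupoid can be restricted to any ordered list of its vertices, repetitions being allowed. So the prism formula
\[
(v_0,\dots,v_k)\longmapsto\sum_{l=0}^k(-1)^l\epsilon_{k-l}\,(v_0,\dots,v_l,v_k,v_{k-1},\dots,v_l)
\]
of \cite[Section 3.2]{H} makes sense on the nerve of $V(Q)$, and gives a homotopy between $\varrho$ and the identity. The maps involved are fiber-wise linear and cover the identity of $S$, so the homotopy acts $C^\infty(S)$-linearly on each $\cS_q(Q)$. Write $\cS_q=\cS_q^+\oplus\cS_q^-$ for the eigenspaces of $\varrho$. Since the projection $(1-\varrho)/2$ is null-homotopic, $\cS_q^-$ is contractible.

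By Lemma \ref{lem:calculus}, $\dagger$ acts as $\varrho$ on $\cS_0$ and as $-\varrho$ on $\cS_1$. Hence Lemma \ref{lem:symbol} gives an exact sequence of complexes
\[
0\longrightarrow\cS_0^-\longrightarrow\cL(Q)\longrightarrow\cS_1^+\longrightarrow0
\]
which is split in each degree. Its kernel is contractible, so $\cL(Q)\to\cS_1^+$ is a homotopy equivalence. So is the inclusion $\cS_1^+\subset\cS_1$.
\end{proof}

Next we generate all symbols from those of degree one. For $q\ge1$, let $\cT^k_q(Q)=\Gamma\big((V^{(k)*})^{\otimes q}\big)$ be the $q$-linear forms on $V^{(k)}$. They form a complex, and $\cT_1=\cS_1$. There is a natural chain map
\begin{equation}\label{eq:cup}
\cS_1(Q)^{\otimes q}\longrightarrow\cT_q(Q),
\end{equation}
namely the cup product in which the $l$-th factor is evaluated on the $l$-th argument.

\begin{lemma}\label{lem:kunneth}
If $Q\to S$ has a section $e$, then \eqref{eq:cup} is a homotopy equivalence.
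\end{lemma}

\begin{proof}
Let $V_e\subset V(Q)$ be the subgroupoid lying over the pairs $(e(z),e(z))$. Its nerve is a simplicial vector bundle over the fixed base $S$. Let $\cT_q(e)$ be the complex of $q$-linear forms on it.

We claim that restriction $\cT_q(Q)\to\cT_q(e)$ is a homotopy equivalence. By a partition of unity, choose linear right inverses $\theta_g:A^*_{s(g)}\to T_g^*G$ of $\tilde s$, smooth in $g$ and equal to the unit map when $g$ is a unit. For an object $\eta$ of $V(Q)$ over $y\in Q_z$, put $\tau(\eta)=\theta_{e(z)/y}(\eta)$. This is an arrow from $\eta$ to an object of $V_e$. Then
\[
r(\xi)=\tau(\tilde t\xi)\,\xi\,\tau(\tilde s\xi)^{-1}
\]
is a fiber-wise linear retraction of the groupoid $V(Q)$ onto $V_e$, and $\tau$ is a natural transformation from the identity to $r$. The usual homotopy
\begin{equation}\label{eq:prism}
(H\phi)(\xi_1,\dots,\xi_k)=\sum_{l=0}^k(-1)^l\phi\big(r\xi_1,\dots,r\xi_l,\tau(\eta_l),\xi_{l+1},\dots,\xi_k\big),
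\end{equation}
applied simultaneously in all $q$ arguments, proves the claim.

Restriction commutes with cup products. So it remains to show that $\cT_1(e)^{\otimes q}\to\cT_q(e)$ is a homotopy equivalence. Now $\cT^k_q(e)=\cT^k_1(e)^{\otimes q}$ for each $k$, and our map is the Alexander--Whitney map for the cosimplicial $C^\infty(S)$-module $\cT_1(e)$. It is a homotopy equivalence by the Eilenberg--Zilber theorem.
\end{proof}

The next statement is the precise form of Theorem \ref{th:main2}.

\begin{theorem}\label{th:pbw}
For every $q$, the sequence of complexes \eqref{eq:ses} splits. Hence there is an isomorphism of complexes $\bigoplus_qC_q(T^*G)\to\cD(G)$ which sends each $\phi\in C_q(T^*G)$ to a cochain of order at most $q$ with symbol $\phi$.
\end{theorem}

\begin{proof}
The case $q=0$ is trivial, so let $q\ge1$. Functions on $S$ are central cocycles in $\cU(Q)$. So the cup product defines a chain map $\cL(Q)^{\otimes q}\to\cU_q(Q)$. By Lemma \ref{lem:calculus}, its composition with $\sigma$ equals
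\[
\cL(Q)^{\otimes q}\overset{\sigma^{\otimes q}}{\longrightarrow}\cS_1(Q)^{\otimes q}\longrightarrow\cT_q(Q)\longrightarrow\cS_q(Q),
\]
where the last arrow evaluates a $q$-linear form on $q$ equal arguments. All these maps are natural in $Q$, so for $Q=Q_\bullet$ they are maps of first quadrant double complexes.

By Lemmas \ref{lem:skew} and \ref{lem:kunneth}, the first two arrows are quasi-isomorphisms for each $p$. Hence they are quasi-isomorphisms of total complexes; the homotopies need not be natural for this. The third arrow has a right inverse, polarization, which is a natural chain map. So the composition is surjective on total cohomology. Therefore so is $\sigma:\Tot\cU_q(Q_\bullet)\to\Tot\cS_q(Q_\bullet)$, and by Lemma \ref{lem:descent} so is $\sigma:\cD_q(G)\to C_q(T^*G)$.

Now decompose $C_q^k(T^*G)=dK^{k-1}\oplus H^k\oplus K^k$ as a vector space, where $K^k$ is a complement to the cocycles and $H^k$ has a basis consisting of symbols of cocycles. Lift this basis to cocycles, lift $K^k$ linearly in any way, and lift $dK^{k-1}$ by applying $d$ to the lift of $K^{k-1}$. This is a chain map splitting $\sigma$.
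\end{proof}

\begin{remark}
For $G=M$, Theorem \ref{th:pbw} yields the Hochschild--Kostant--Rosenberg theorem for polydifferential operators. For a Lie group it reflects the equivariant PBW isomorphism $S(\mathfrak g)\cong U(\mathfrak g)$. If the $s$-fibers are $n$-connected, it combines with the van Est theorem of \cite{CD} to identify $H^k(\cD(G))$ with the polynomial Poisson cohomology of $A^*$ for $k\le n$. We make no claim about products, or about Hochschild cochains that are not polydifferential.
\end{remark}

\section{Core and Multiplicative Differential Operators}\label{sec:mult}

\begin{definition}
An operator $\Delta\in DO(G)$ is \emph{multiplicative} if
\begin{equation}\label{eq:leibniz}
\Delta(a*b)=(\Delta a)*b+a*(\Delta b),\qquad a,b\in\cA.
\end{equation}
These operators form a Lie algebra $DO_\mult(G)$, filtered by the subspaces $DO_{q,\mult}(G)$ of operators of order at most $q$.
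\end{definition}

The choice of $\lambda$ is harmless. Multiplication by $t^*f$ takes the convolution product of $f\lambda$ to that of $\lambda$, so changing $\lambda$ conjugates $DO_\mult(G)$ by a core function.

Multiplicative DOs are the $1$-cocycles of $\cD(G)$. So Theorem \ref{th:pbw} immediately gives the following.

\begin{theorem}\label{th:symbol}
For every Lie groupoid $G$ and every $q\ge0$ there is an exact sequence
\[
0\longrightarrow DO_{q-1,\mult}(G)\longrightarrow DO_{q,\mult}(G)\overset{\sigma}{\longrightarrow}\mathfrak X^q_{\mathrm{sym},\mult}(G)\longrightarrow0.
\]
\end{theorem}

We now introduce the module that replaces the line bundle of \cite{PSV}. Let $\one$ be the generalized function on $G$ which, on each $s$-fiber, is the Dirac function at the unit with respect to $dy$. Put $\cB=DO(G)\one$. In coordinates $(x,v)$ with $M=\{v=0\}$, its elements have the form $\sum b^C(x)\,\partial_v^C\delta(v)$. Let $\cB_n$ consist of those with $|C|\le n$. Right invariant vector fields span a complement to $TM$ along $M$, so $u\mapsto u\one$ is a bijection $U_n\to\cB_n$.

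Put $L=\wedge^{\mathrm{top}}A$, and let $|L|$ be its twist by the orientation bundle, i.e.\ the dual of the bundle of densities on $A$. The transformation law of the Dirac function identifies $\cB_0$ with $\Gamma(|L|)$ and $\one$ with $\lambda^{-1}$. Thus, independently of $\lambda$,
\[
\cB\cong U\otimes_{C^\infty(M)}\Gamma(|L|).
\]

\begin{lemma}\label{lem:normal}
If $\Delta$ is multiplicative, then $[\Delta,U]\subset U$ and $\Delta\one=0$.
\end{lemma}

\begin{proof}
Let $u\in U$ and $D=[\Delta,u]$. From \eqref{eq:leibniz} and $u(a*b)=(ua)*b$ we get $D(a*b)=(Da)*b$. Any DO with this property is core. Indeed, Lemma \ref{lem:calculus} gives $\sigma(D)(\xi_1\xi_2)=\sigma(D)(\xi_1)$. Taking $\xi_1$ to be a unit shows that $\sigma(D)$ is the symbol of a core DO. We subtract the latter and use induction on the order.

For fixed $b$, both sides of \eqref{eq:leibniz} extend continuously to generalized functions $a$, and $\one*b=b$. Hence $(\Delta\one)*b=0$. Writing $\Delta\one=u\one$, we get $ub=0$ for all $b$, so $u=0$.
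\end{proof}

We obtain a Lie algebra map $\ad:DO_\mult(G)\to\Der U$, where $\Der U$ consists of all $\mathbb R$-linear derivations. Let $\Der_qU$ consist of the derivations that map $U_n$ to $U_{n+q-1}$ for all $n$. Note that $\Der_{-1}U=0$, because $U_1$ generates $U$.

\begin{lemma}\label{lem:finite}
Every derivation $\gamma$ of $U$ belongs to some $\Der_qU$.
\end{lemma}

\begin{proof}
Put $R=C^\infty(M)$. Choose an embedding $(x^1,\dots,x^N):M\to\mathbb R^N$ and finitely many generators $\alpha_j$ of the $R$-module $\Gamma(A)$. Take $q\ge1$ with $\gamma(x^i)\in U_{q-1}$ and $\gamma(\alpha_j)\in U_q$. By the Leibniz rule it suffices to prove that $\gamma(R)\subset U_{q-1}$.

Consider the $R$-bimodule $W=U/U_{q-1}$ and the induced derivation $\gamma':R\to W$, which kills the $x^i$. As a left module, $W$ is a direct sum of modules of sections of vector bundles. Let $f\in R$ and $w=\gamma'(f)$. Applying $\gamma'$ to $[f,x^i]=0$ gives $[w,x^i]=0$. So the differential operator $f'\mapsto[w,f']$ kills all polynomials in the $x^i$. These realize every jet at every point of $M$, hence $w$ commutes with $R$. It follows that $\gamma'(ff')=f\gamma'(f')+f'\gamma'(f)$. Composing $\gamma'$ with any left $R$-linear map $W\to R$ therefore gives a vector field that kills the $x^i$, and so vanishes. Thus $\gamma'=0$.
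\end{proof}

\begin{theorem}\label{th:lie}
If $G$ is source-connected, $\ad:DO_\mult(G)\to\Der U$ is injective. If $G$ is source-simply connected, it is an isomorphism of Lie algebras and maps $DO_{q,\mult}(G)$ onto $\Der_qU$.
\end{theorem}

\begin{proof}
A derivation $\gamma\in\Der_qU$ induces a derivation of degree $q-1$ of the Poisson algebra $C^\infty_\poly(A^*)$, i.e.\ a polynomial Poisson vector field $\bar\gamma$. It vanishes if and only if $\gamma\in\Der_{q-1}U$. If $\Delta\in DO_{q,\mult}(G)$, then $\ad\Delta\in\Der_qU$ and $\overline{\ad\Delta}=X_{\sigma(\Delta)}$. So Lemma \ref{lem:classical}(1) gives injectivity.

Let $G$ be source-simply connected and $\gamma\in\Der_qU$. By Lemma \ref{lem:classical}(2), $\bar\gamma=X_P$ for a multiplicative $P$. By Theorem \ref{th:symbol}, $P=\sigma(\Delta)$ for some $\Delta\in DO_{q,\mult}(G)$. Then $\gamma-\ad\Delta\in\Der_{q-1}U$. We conclude by induction and Lemma \ref{lem:finite}.
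\end{proof}

Let $G$ be source-connected. By analogy with affine tensors \cite{LLS}, we call \emph{affine} the elements of the stabilizer
\[
DO_\aff(G)=\{\Delta\in DO(G):[\Delta,U]\subset U\}.
\]
A \emph{derivation} of $\cB$ is an $\mathbb R$-linear map $D:\cB\to\cB$ such that $D(u\beta)=\gamma(u)\beta+uD\beta$ for some $\gamma\in\Der U$. Derivations form a Lie algebra $\mathfrak D(\cB)$, and affine DOs act on $\cB$ by derivations. Neither Lie algebra depends on $\lambda$.

\begin{theorem}\label{th:stab}
If $G$ is source-connected, then $DO_\aff(G)=DO_\mult(G)\oplus U$, and the action on $\cB$ is an injective Lie algebra map
\[
DO_\aff(G)\longrightarrow\mathfrak D(\cB).
\]
If $G$ is source-simply connected, this map is an isomorphism.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:normal}, the sum is direct and consists of affine DOs. Let $\Delta$ be affine of order $q$. Choose $v\in U_q$ with $\bar v=\sigma(\Delta)|_{A^*}$. By Lemma \ref{lem:classical}(1), the symbol of $\Delta-v$ is multiplicative. By Theorem \ref{th:symbol}, it is the symbol of a multiplicative $\Delta_0$. Then $\Delta-v-\Delta_0$ is affine of lower order, and induction proves the first claim.

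As $\cB$ is free on $\one$, its derivations are exactly the maps
\begin{equation}\label{eq:action}
u\one\longmapsto\big(\gamma(u)+vu\big)\one,
\end{equation}
with unique $\gamma\in\Der U$ and $v\in U$. If $\Delta_0$ is multiplicative, then $\Delta_0+v$ acts by \eqref{eq:action} with $\gamma=\ad\Delta_0$, because $\Delta_0\one=0$. The remaining claims follow from Theorem \ref{th:lie}.
\end{proof}

\begin{example}\label{ex:vb}
Let $G=E$ be a vector bundle. Then $U=C^\infty_\poly(E^*)$ is the algebra of core DOs of \cite{PSV}, and $DO_\aff(E)$ is the space of FWL DOs by \cite[Lemma 6.3]{PSV}. The module $\cB$ consists of the polynomial sections of $E^*\times_M|L|\to E^*$. Twisting by the flat orientation bundle does not change derivations. So Theorem \ref{th:stab} identifies FWL DOs with polynomial derivations of $E^*\times_ML$.

This identification is $U$-linear. The constant $1$ acts as the identity, the linear function given by $\varphi\in\Gamma(E^*)$ acts as minus the vertical lift of $\varphi$, and a linear vector field acts through the induced vector field on $E^*$ and derivation of $L$. These elements generate the FWL DOs over $U$, so we have recovered the isomorphism of \cite[Theorem 6.7]{PSV}.
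\end{example}

\section{Linearization of Multiplicative Differential Operators}\label{sec:lin}

The normal bundle of $M$ in $G$ is $A$. According to \cite[Section 7]{PSV}, an operator $\Delta\in DO_q(G)$ is \emph{order $q$ linearizable} if $\sigma(\Delta)$ vanishes on $A^*$. It then has a linearization $\Delta_{\mathrm{lin}}$, which is a FWL DO of order $q$ on $A$.

In coordinates $(x,v)$ as above, expand the coefficients of $\Delta$ in powers of $v$, and give $v^B\partial_x^I\partial_v^C$ the weight $|C|-|B|$. Linearizability means that no term has weight $q$. The part of weight $q-1$ is $\Delta_{\mathrm{lin}}$. Indeed, it is FWL, its symbol is the linearization of $\sigma(\Delta)$, and for $|C|=q-1$ it has the same coefficients of $\partial_v^C$ along $M$ as $\Delta$. These are the data that define $\Delta_{\mathrm{lin}}$ in \cite{PSV}.

\begin{definition}
A FWL DO on a Lie algebroid $A$ is \emph{infinitesimally multiplicative} if the polynomial vector field on $A^*$ given by its commutator with core DOs is a Poisson vector field. We denote by $DO_{q,\mathrm{IM}}(A)$ the IM operators among the FWL DOs of order $q$.
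\end{definition}

Let $G$ be source-connected. Multiplicative multivectors vanish on $A^*$. So, by the proof of Theorem \ref{th:stab}, the affine DOs that are order $q$ linearizable form the space
\[
\cF_q=DO_{q,\mult}(G)\oplus U_{q-1}.
\]
These spaces are an exhaustive filtration of $DO_\aff(G)$.

\begin{theorem}\label{th:lin}
If $G$ is source-connected, linearization gives an exact sequence
\[
0\longrightarrow\cF_{q-1}\longrightarrow\cF_q\longrightarrow DO_{q,\mathrm{IM}}(A).
\]
If $G$ is source-simply connected, the last map is onto. In this case the linearizations of multiplicative DOs are exactly the IM DOs that kill the Dirac function $\lambda^{-1}$ of the zero section.
\end{theorem}

\begin{proof}
The associated graded of $\cB$ is $C^\infty_\poly(A^*)\one$, which is the module of Example \ref{ex:vb} for the vector bundle $A$. A term of weight $w$ maps $\cB_n$ to $\cB_{n+w}$. So an order $q$ linearizable $\Delta$ induces an operator of degree $q-1$ on the associated graded, and this operator is the action of $\Delta_{\mathrm{lin}}$. For $\Delta=\Delta_0+v\in\cF_q$, formula \eqref{eq:action} gives
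\[
\Delta_{\mathrm{lin}}(F\one)=\big(X_{\sigma(\Delta_0)}(F)+\bar vF\big)\one,
\]
where $\bar v$ has degree $q-1$. By Example \ref{ex:vb}, operators in $DO_{q,\mathrm{IM}}(A)$ correspond bijectively, through this formula, to pairs of a Poisson vector field and a function on $A^*$, both polynomial of degree $q-1$. All the claims now follow from Lemma \ref{lem:classical} and Theorem \ref{th:symbol}.
\end{proof}

Linearization preserves commutators \cite[Theorem 7.5]{PSV}. So, for source-simply connected $G$, IM DOs form the graded Lie algebra associated with $DO_\aff(G)$. The following variant of the Groenewold--van Hove argument shows that the passage to the associated graded cannot be avoided.

\begin{example}\label{ex:nogo}
On the pair groupoid $\mathbb R\times\mathbb R$, the sequences of Theorem \ref{th:symbol} cannot be split by a Lie algebra map.

Here $U=DO(\mathbb R)$, and $A^*=T^*\mathbb R$ has coordinates $(x,p)$ with $\{p,x\}=1$. Polynomial Poisson vector fields are Hamiltonian, so by induction all derivations of $U$ are inner. Hence such a splitting would be a Lie algebra map
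\[
\operatorname{Op}:C^\infty_\poly(T^*\mathbb R)/\mathbb R\longrightarrow DO(\mathbb R)/\mathbb R
\]
that sends each homogeneous polynomial to an operator with that symbol. We compute modulo constants. We have $\operatorname{Op}(f(x))=f(x)$, and after conjugating by a positive function $\operatorname{Op}(p)=\partial$. From $\{p,p^2\}=0$ we get $\operatorname{Op}(p^2)=\partial^2+b\partial+cx$ with $b,c\in\mathbb R$. Conjugating by an exponential makes $b=0$. Now $\{p^2,x^2\}=4xp$ gives $\operatorname{Op}(xp)=x\partial$, and $\{xp,p^2\}=-2p^2$ gives $c=0$.

For $\kappa\ne0$, repeated brackets of $e^{\kappa x}$ with $p^2$ then force $\operatorname{Op}(e^{\kappa x}p^n)=e^{\kappa x}(\partial+\kappa/2)^n$. But $\{e^xp^3,e^x\}=3e^{2x}p^2$, whereas
\[
\big[e^x(\partial+\tfrac12)^3,e^x\big]=3e^{2x}(\partial+1)^2+\tfrac14e^{2x}.
\]
The last term is not constant, a contradiction.
\end{example}

\section{Non-Hausdorff Groupoids}\label{sec:nonH}

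Source-simply connected integrations often fail to be Hausdorff. We now assume only that $M$ and the $s$-fibers are Hausdorff. We call $\Delta$ multiplicative if \eqref{eq:leibniz} holds for $a,b$ supported in sufficiently small Hausdorff neighborhoods of any two composable arrows. For Hausdorff $G$ this agrees with the previous definition, by partitions of unity.

\begin{theorem}\label{th:nonH}
Theorems \ref{th:symbol}, \ref{th:lie}, \ref{th:stab} and \ref{th:lin} hold without the Hausdorff assumption.
\end{theorem}

\begin{proof}
An exponential map of $A$ is a local diffeomorphism along the zero section, and maps fibers to $s$-fibers. So it embeds a small neighborhood of the zero section onto a Hausdorff open set $W_0\supset M$. We define $\cB$ on $W_0$. Lemma \ref{lem:classical} does not need the Hausdorff assumption, and the other arguments of Sections \ref{sec:mult} and \ref{sec:lin} are local or algebraic. So it suffices to prove surjectivity in Theorem \ref{th:symbol}.

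We first localize cochains. A germ of integrand at $y\in Q^{[k]}$ defines a germ of a family of distributions, as in the proof of Lemma \ref{lem:symbol}. This germ of cochain is determined by its values near $y_0$ on functions $a_l,\psi$ supported near $g_l,y_k$. Such germs form a sheaf on $Q^{[k]}$. The proofs of Lemmas \ref{lem:symbol} and \ref{lem:calculus}, read in Hausdorff charts, define symbols, cofaces, products and $\dagger$ on germs, with the same identities. Lemma \ref{lem:symbol} holds for sections of this sheaf over any Hausdorff manifold with a local diffeomorphism to $Q^{[k]}$. Indeed, the description of the kernel is local, and the splitting is constructed as before.

We next replace the nerve by a Hausdorff one. Complete $W_0$ to a countable cover $(W_\nu)$ of $G$ by Hausdorff open sets. Let $Y\langle J\rangle$ consist of the points $(g_{ij})\in G\langle J\rangle$ together with labels $\nu_{ij}$ such that $g_{ij}\in W_{\nu_{ij}}$ and $\nu_{ii}=0$. This is a disjoint union of Hausdorff open subsets of $G\langle J\rangle$, and it is contravariant for all maps of finite sets.

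In Sections \ref{sec:cochains} and \ref{sec:pbw}, take sections over $Y\langle[k]\sqcup[p]\rangle$ instead of $Q_p^{[k]}$, and replace $S_p$ by $Y\langle[p]\rangle$. The differentials, products and involutions are local operations along maps induced by maps of finite sets. So are the homotopies in Lemmas \ref{lem:descent} and \ref{lem:skew}. All of these are therefore still defined and satisfy the same identities. In Lemma \ref{lem:kunneth}, choose $\theta$ over the Hausdorff manifold $Y\langle[1]\rangle$, equal to the unit map on degenerate edges. Compute $\tau(\eta_l)$ using the labelled edge from $l\in[k]$ to $0\in[p]$. Then $r$ and the terms of \eqref{eq:prism} also cover maps induced by maps of finite sets, so that lemma holds as well. Hence so does Theorem \ref{th:pbw}.

In particular, the pull-back of $P\in\mathfrak X^q_{\mathrm{sym},\mult}(G)$ is the symbol of a DO $\Delta$ on $Y\langle[1]\rangle$ such that $d^1\Delta=d^0\Delta+d^2\Delta$ on $Y\langle[2]\rangle$. The right hand side does not depend on the labels $\nu_{02},\nu_{20}$. Moreover $d^1$ is injective on germs, because it is injective on germs of symbols, and every arrow is a product. So the germ of $\Delta$ at an arrow does not depend on its labels. Thus $\Delta$ descends to a multiplicative DO on $G$ with symbol $P$.
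\end{proof}

\end{document}
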